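\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Gnp}{G_{n,p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist{itemsep=0.1em, topsep=0.2em}

\title{An elementary proof that random graphs\\ are Ramsey for cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Conlon, Nenadov, and Truji\'c that,
  for suitable constants $c, K > 0$ and $p \ge Kn^{-2/5}$, the random graph
  $\Gnp$ is with high probability Ramsey for all cubic graphs on at most $cn$
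  vertices. In particular, cubic graphs on $n$ vertices have size-Ramsey number
  $O(n^{8/5})$. The proof uses no regularity lemma, needs no separate treatment
  of $K_4$, and quotes nothing deeper than Chernoff's inequality.
\end{abstract}

\section{Introduction}

For graphs $G$ and $H$, the notation $G \to H$ means that a monochromatic copy
of $H$ appears however the edges of $G$ are coloured red and blue. Such a $G$ is
called \emph{Ramsey} for $H$, and the least number of edges it can have is the
\emph{size-Ramsey number} $\hat r(H)$.

This parameter goes back to Erd\H{o}s, Faudree, Rousseau, and
Schelp~\cite{EFRS}. Beck~\cite{Beck} proved that it is linear for paths, whereas
R\"odl and Szemer\'edi~\cite{RSz} found that it can be superlinear already for
\emph{cubic graphs}, by which we mean graphs of maximum degree at most three.
Their lower bound has since been raised to $n\exp(\Omega(\sqrt{\log n}))$ by
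Tikhomirov~\cite{Tik}. In the other direction, Kohayakawa, R\"odl, Schacht, and
Szemer\'edi~\cite{KRSS} obtained the bound $n^{5/3+o(1)}$, which Conlon,
Nenadov, and Truji\'c~\cite{CNT} improved as follows.

\begin{theorem}[\cite{CNT}]\label{thm:size}
  Every cubic graph $H$ on $n$ vertices satisfies $\hat r(H) = O(n^{8/5})$,
  where the implied constant is absolute.
\end{theorem}

Behind this bound is a sharp result on the binomial random graph $\Gnp$, and it
is this result that we reprove. As usual, \emph{with high probability} (w.h.p.)
means with probability $1-o(1)$ as $n \to \infty$.

\begin{theorem}[\cite{CNT}]\label{thm:gnp}
  For some absolute constants $c, K > 0$ and all $p \ge Kn^{-2/5}$, w.h.p.\
  $\Gnp$ is Ramsey for every cubic graph on at most $cn$ vertices.
\end{theorem}

Theorem~\ref{thm:size} follows on taking $G_{N,p}$ with $N = \lceil n/c \rceil$
and $p = KN^{-2/5}$, which w.h.p.\ has $O(n^{8/5})$ edges. By a result of R\"odl
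and Ruci\'nski~\cite{RR}, the order of $p$ cannot be lowered even for $H = K_4$.

Both theorems have been extended. Dragani\'c and Petrova~\cite{DP} reduced the
exponent in Theorem~\ref{thm:size} to $3/2+o(1)$ with a different host graph,
and Allen and B\"ottcher~\cite{AB} obtained results for larger maximum degrees.
Like~\cite{CNT}, these papers rest on the sparse regularity method. Very
recently, Campos, Dahia, Marciano, and Mota~\cite{CDMM} generalised
Theorem~\ref{thm:gnp} to every maximum degree and every number of colours by a
simpler approach, which is the closest to ours. They construct containers for
$H$-free graphs from a lemma of Campos and Cheng~\cite{CC}, itself obtained by
combining a container lemma of Campos and Samotij~\cite{CS} with an adaptation
of the proof of the Park--Pham theorem. They then analyse these containers using
Szemer\'edi's regularity lemma and an inductive count of embeddings. This loses
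a polylogarithmic factor in $p$, which they recover by embedding cliques
separately.

Our purpose is to show that Theorem~\ref{thm:gnp} needs much less. We use no
form of the regularity lemma, no regularity inheritance, no case of the K\L R
conjecture or of the random Ramsey theorem, and no argument of Park--Pham type.
We do use containers, but only for cycles with pendant edges, and for these a
version with a half-page proof is enough. All cubic graphs, $K_4$ included, are
embedded by the same argument, and every lemma is proved in full.

Section~\ref{sec:overview} describes the argument and the origin of its
ingredients. Section~\ref{sec:prelim} selects the colour and shows how to
replace a sparse graph by a dense one. Section~\ref{sec:cycles} proves the key
lemma, Section~\ref{sec:proof} deduces Theorem~\ref{thm:gnp} from it, and
Section~\ref{sec:remarks} comments on the scope of the method.

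\section{Overview of the proof}\label{sec:overview}

Consider a red/blue colouring of $\Gamma \sim \Gnp$. An averaging argument of
Graham, R\"odl, and Ruci\'nski~\cite{GRR} produces a monochromatic subgraph $G$
on linearly many vertices in which any two large sets have density $\Omega(p)$
between them. We embed $H$ into $G$.

The outer layer of the embedding is a pared-down version of that in~\cite{CNT},
which in turn draws on Conlon, Ferber, Nenadov, and \v{S}kori\'c~\cite{CFNS} for
the removal of short cycles and on Nenadov's thesis~\cite{Nen} for the use of a
reserve set. We cut $H$ into blocks, ordered so that no vertex has more than one
neighbour in earlier blocks, and embed the blocks in turn. Our blocks are just
vertices, edges, and short cycles, with triangles allowed.

The whole problem is then to find a cycle $x_1 \dots x_k$ in $G$ with each $x_i$
in a prescribed large subset of the neighbourhood of a prescribed vertex $u_i$.
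Our key lemma says that this is always possible once a small set of vertices has
been excluded from playing the role of the $u_i$. The point is not to study one
tuple $(u_1,\dots,u_k)$ at a time. If no small set meets all the bad tuples,
then there are many disjoint bad tuples, and together they send out roughly
$pn^2$ edges. This is the scale at which containers let us replace both $G$ and
these edges by dense graphs. In the dense graphs, a cycle attached to one of the
tuples can be built greedily, with $\Omega(n)$ choices for each vertex. Two
random cycles built in this way rarely overlap, whereas the container lemma says
that they must overlap often.

The exponent $2/5$ comes from triangles. We expect about $n^3p^6$ triangles
attached to $u_1,u_2,u_3$, and this exceeds the number of edges at these three
vertices precisely when $p \gg n^{-2/5}$. The graph $K_4$ is simply the case
$u_1 = u_2 = u_3$.

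\section{Preliminaries}\label{sec:prelim}

Being Ramsey for $H$ is preserved by adding edges, so from now on $p =
Kn^{-2/5}$ for a constant $K \ge 1$, and $\Gamma \sim \Gnp$ has vertex set
$[n]$. We assume throughout that $n$ is large in terms of all constants.
Logarithms are natural unless a base is shown. For a graph or digraph $G$ and
vertex sets $A$ and $B$, not necessarily disjoint, $e_G(A,B)$ is the number of
pairs $(x,y) \in A \times B$ such that $G$ has an edge from $x$ to $y$.

We first note that w.h.p.
\begin{equation}\label{eq:uniform}
  \tfrac34\, p|A||B| \le e_\Gamma(A,B) \le \tfrac54\, p|A||B|
  \qquad \text{whenever } |A||B| \ge n^{3/2}.
\end{equation}
Indeed, $e_\Gamma(A,B)$ has mean $(1-o(1))p|A||B|$ and is the sum of two
binomial variables, counting the pairs with $x<y$ and with $x>y$. By Chernoff's
inequality, each of the at most $4^n$ choices of $A$ and $B$ fails with
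probability $\exp(-\Omega(n^{11/10}))$.

\subsection{Choosing the colour}

\begin{definition}
  For $0 < d \le 1/2$, let $\eps(d) = d^3/10^7$. A subgraph $G \subseteq \Gamma$
  with $m$ vertices is \emph{$d$-dense} if $e_G(A,B) \ge dp|A||B|$ for all $A, B
  \subseteq V(G)$ with $|A|, |B| \ge \eps(d)m$.
\end{definition}

The next lemma is the dichotomy of~\cite{GRR}, with $\Gamma$ in place of the
complete graph.

\begin{lemma}\label{lem:colour}
  There are absolute constants $r \ge 2$ and $0 < \alpha < 1$ such that, if
  $\Gamma$ satisfies~\eqref{eq:uniform}, then every red/blue colouring of
  $\Gamma$ has a monochromatic $d$-dense subgraph on at least $\alpha n$
  vertices for some $d \in \{1/2, 1/r\}$.
\end{lemma}

\begin{proof}
  Let $r = \lceil 16/\eps(1/2)^2 \rceil$, $\eta = \eps(1/r)/4$, $\alpha =
  \eta^r$, and $a = \lfloor \alpha n \rfloor$. Let $R$ be the red graph and
  suppose that $R[U]$ is not $(1/r)$-dense for any $U$ with $|U| \ge \alpha n$.

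  Starting from $U_0 = [n]$, we define $A_i$ and $U_i$ for $i = 1,\dots,r$,
  keeping $|U_i| \ge \eta^i n$. As $R[U_{i-1}]$ is not $(1/r)$-dense, there are
  $A, B \subseteq U_{i-1}$ with $|A|, |B| \ge 4\eta^i n \ge 4a$ and $e_R(A,B) <
  p|A||B|/r$. By averaging, some $A_i \subseteq A$ of size $a$ has $e_R(A_i,B) <
  pa|B|/r$. Let $U_i$ consist of the vertices of $B \setminus A_i$ with at most
  $2pa/r$ red neighbours in $A_i$. Then $|U_i| \ge |B|/2 - a \ge |B|/4 \ge
  \eta^i n$, as required.

  For $i<j$ we have $A_j \subseteq U_i$, so $A_i$ and $A_j$ are disjoint and
  $e_R(A_i,A_j) \le 2pa^2/r$. Also $e_R(A_i,A_i) \le 2pa^2$
  by~\eqref{eq:uniform}. Thus the set $V = A_1 \cup \dots \cup A_r$, of size $ra
  \ge \alpha n$, satisfies
  \[
    e_R(V,V) \le 4rpa^2 = 4p|V|^2/r \le \tfrac14\, p\big(\eps(1/2)|V|\big)^2.
  \]
  Subtracting this from the lower bound in~\eqref{eq:uniform} shows that the
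  blue graph on $V$ is $(1/2)$-dense.
\end{proof}

\subsection{Containers}

Let $\cH$ be a family of subsets of a finite set $X$. A subset of $X$ is
\emph{$\cH$-free} if it contains no member of $\cH$. If $Q$ is a random member
of $\cH$, with any distribution, and $Q'$ is an independent copy of $Q$, we
measure their overlap by
\[
  \Delta_q(Q) = \Ex\big[\, |Q \cap Q'| \, q^{-|Q \cap Q'|} \,\big].
\]

The containers below are the hard-core containers of Campos and
Samotij~\cite{CS}. In the range in which we use it, the lemma follows, up to a
constant factor, from their Theorem~B and a weighted form of Janson's
inequality; see also~\cite{ACDFM} for statements of this kind. We give a direct
proof, in which a standard coupling and the Cauchy--Schwarz inequality replace
the large deviation estimates.

\begin{lemma}\label{lem:containers}
  Let $0 < q \le 1/2$ and $s > 0$. One can assign a set $C(S) \subseteq X$ to
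  each $\cH$-free set $S$ so that:
  \begin{enumerate}[(i)]
    \item every $\cH$-free set $I$ has a subset $S$ with $|S| \le s$ and $I
      \subseteq C(S)$;
    \item for each $S$, every random member $Q$ of $\cH$ that always lies in
      $C(S)$ has $\Delta_q(Q) \ge s/(2q^2|X|^2)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $R$ contain each element of $X$ independently with probability $q$ and let
  $\delta = 2q|X|/s$. Put $f(S) = \Pr[S \cup R \text{ is $\cH$-free}]$ and
  \[
    C(S) = \{x \in X : f(S \cup \{x\}) \ge e^{-\delta} f(S)\}.
  \]

  (i) Let $S$ be a maximal subset of $I$ with $f(S) \le e^{-\delta|S|}$, noting
  that the empty set has this property. As $f(S) \ge \Pr[R = \varnothing] \ge
  e^{-2q|X|}$, we have $|S| \le s$. Clearly $S \subseteq C(S)$, and for $x \in I
  \setminus S$ maximality gives $f(S \cup \{x\}) > e^{-\delta(|S|+1)} \ge
  e^{-\delta}f(S)$. Hence $I \subseteq C(S)$.

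  (ii) Let $W$ have the distribution of $R$ conditioned on $S \cup R$ being
  $\cH$-free. Then $W$ is $\cH$-free and, for $x \in C(S)$,
  \[
    \Pr[x \in W] = q f(S \cup \{x\})/f(S) \ge (1-\delta)q.
  \]
  Since subsets of $\cH$-free sets are $\cH$-free, the probability that $x \in
  W$ given $W \setminus \{x\}$ is always $q$ or $0$. So if we reveal $W$ one
  element at a time, each element is included with conditional probability at
  most $q$, and we may couple $W$ and $R$ so that $W \subseteq R$. The set $D =
  C(S) \cap (R \setminus W)$ then satisfies $\Ex|D| \le \delta q|X|$ and meets
  every member of $\cH$ contained in $C(S) \cap R$.

  For $A \in \cH$, let $w(A) = \Pr[Q = A]\, q^{-|A|}$ if $A \subseteq R$ and
  $w(A) = 0$ otherwise, and let $w_x = \sum_{A \ni x} w(A)$. Then $\Ex \sum_A
  w(A) = 1$ and
  \[
    \Ex \sum_{x \in X} w_x^2
    = \sum_{A, A' \in \cH} \Pr[Q=A]\Pr[Q=A']\, |A \cap A'|\,
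      q^{|A \cup A'| - |A| - |A'|} = \Delta_q(Q).
  \]
  Every $A$ with $w(A) > 0$ meets $D$, so the Cauchy--Schwarz inequality gives
  \[
    1 \le \Big( \Ex \sum_{x \in D} w_x \Big)^2
    \le \Ex|D| \cdot \Ex \sum_{x \in X} w_x^2
    \le \frac{2q^2|X|^2}{s}\, \Delta_q(Q). \qedhere
  \]
\end{proof}

\subsection{Dense models}

Given a set $L$ of labels, let
\[
  X_L = \{(a,x,y) : a \in L,\ x, y \in [n],\ x \ne y\}.
\]
A set $I \subseteq X_L$ is the same thing as a list $(I_a)_{a \in L}$ of
loopless digraphs on $[n]$. We write $\pi(I)$ for the set of unordered pairs
obtained by forgetting labels and directions. The next lemma says that if these
pairs are edges of $\Gamma$, then the container of $I$ is everywhere denser than
$I$ by a factor of order $1/p$. It is thus a one-sided dense model, in the
spirit of Conlon and Gowers~\cite{CG}. The proof is the union bound that usually
accompanies containers~\cite{BMS, NS, ST}.

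\begin{lemma}\label{lem:model}
  Let $\max\{100, 4|L|\} \le \lambda \le n^{1/100}$ and $q = p/\lambda^9$, and
  fix a family $\cH$ of subsets of $X_L$. With probability at least $1 -
  \exp(-n^{3/2})$, for every $\cH$-free $I \subseteq X_L$ with $\pi(I) \subseteq
  E(\Gamma)$ there is a set $C \subseteq X_L$ such that:
  \begin{enumerate}[label=(M\arabic*), leftmargin=3.5em]
    \item\label{M1} $e_{I_a}(A,B) \le 4p\, e_{C_a}(A,B) + pn^2/\lambda$ for all
      $a \in L$ and $A, B \subseteq [n]$;
    \item\label{M2} every random member $Q$ of $\cH$ that always lies in $C$ has
      $\Delta_q(Q) \ge \lambda^4/(qn^2)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:containers} with $s = pn^2/\lambda^3$. The sets $C(S)$ do
  not depend on $\Gamma$ and, as $|X_L| \le \lambda n^2/4$, they all
  satisfy~\ref{M2}. Let $h = pn^2/(4\lambda)$, so that $s \le \lambda s \le
  h/2$.

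  Fix an $\cH$-free set $S$ with $|S| \le s$, a label $a$, and $A, B \subseteq
  [n]$. Let $P$ be the set of unordered pairs underlying the arcs of $C(S)_a$
  from $A$ to $B$, and let $Y$ count the edges of $\Gamma$ in $P \setminus
  \pi(S)$. Say that $(S,a,A,B)$ \emph{fails} if $\pi(S) \subseteq E(\Gamma)$ and
  $Y \ge 2p|P| + h$. These two events are independent and $\Ex\, e^Y \le
  e^{2p|P|}$, so by Markov's inequality the probability of failure is at most
  $p^{|\pi(S)|}e^{-h}$. Each pair underlies $2|L|$ elements of $X_L$, so, with
  $z = \lambda^{-3}$,
  \begin{align*}
    \sum_{|S| \le s} p^{|\pi(S)|}
    \le z^{-s} \sum_{S \subseteq X_L} z^{|S|} p^{|\pi(S)|}
    &= z^{-s} \Big( 1 + p\big((1+z)^{2|L|} - 1\big) \Big)^{\binom n2} \\
    &\le \exp\big(3s\log\lambda + 2|L|s\big) \le e^{\lambda s} \le e^{h/2},
  \end{align*}
  where we used $(1+z)^{2|L|} - 1 \le 4|L|z$. Hence the probability that some
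  quadruple fails is at most $|L|4^n e^{-h/2} \le \exp(-n^{3/2})$.

  Suppose that none fails. Given $I$, take $S \subseteq I$ with $|S| \le s$ and
  $I \subseteq C := C(S)$. Then $\pi(S) \subseteq E(\Gamma)$ and so, for all
  $a$, $A$, and $B$,
  \[
    e_{I_a}(A,B) \le 2|P \cap E(\Gamma)| \le 2(2p|P| + h + s)
    \le 4p\, e_{C_a}(A,B) + 4h. \qedhere
  \]
\end{proof}

\section{Short cycles through prescribed sets}\label{sec:cycles}

Let $F_k$ be the graph on $[k]$ which is a single vertex for $k=1$, an edge for
$k=2$, and a cycle for $k \ge 3$. The following is our key lemma.

\begin{lemma}\label{lem:key}
  Let $0 < \alpha < 1$, $0 < d \le 1/2$, $\eps = \eps(d)$, and $K \ge
  (3/(\alpha\eps))^{40}$ be constants. Then w.h.p.\ every $d$-dense subgraph $G
  \subseteq \Gamma$ with $m \ge \alpha n$ vertices has a set $Z$ of at most
  $\eps m$ vertices with the following property.

  Let $k \le \log^2 n$, let $u_1, \dots, u_k \in V(G) \setminus Z$ be not
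  necessarily distinct, and let $A_i \subseteq N_G(u_i)$ satisfy $|A_i| \ge
  dpm/8$ for each $i \in [k]$. Then there is an embedding of $F_k$ into $G$
  sending each $i$ into $A_i$.
\end{lemma}

\begin{proof}
  Call a tuple $(u_1,\dots,u_k) \in V(G)^k$ \emph{bad} if the conclusion fails
  for some such sets $A_1,\dots,A_k$. There are no bad tuples with $k=1$. For $2
  \le k \le \log^2 n$, put
  \[
    t = \lceil \alpha\eps n/k^3 \rceil, \qquad
    \lambda = \big(k/(\alpha\eps)\big)^4, \qquad q = p/\lambda^9.
  \]
  We show that w.h.p., for all $G$ and $k$, there do not exist $t$ pairwise
  vertex-disjoint bad $k$-tuples. This suffices: take a maximal family of
  disjoint bad $k$-tuples for each $k$ and let $Z$ consist of all their
  vertices. Then $Z$ meets every bad tuple and $|Z| \le \sum_{k \ge 2}
  \alpha\eps n/k^2 \le \eps m$.

  \medskip\noindent\emph{Passing to a dense model.}
  Let $L = V(F_k) \cup E(F_k)$. Given disjoint tuples $(u^j_1,\dots,u^j_k) \in
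  [n]^k$, $j \in [t]$, let $\cH$ consist of all subsets of $X_L$ of the form
  \[
    Q(j; x_1,\dots,x_k) = \{(i, u^j_i, x_i) : i \in [k]\} \cup
    \{(hi, x_h, x_i) : hi \in E(F_k),\ h<i\},
  \]
  where $j \in [t]$ and $x_1,\dots,x_k$ are distinct. Such a set records a copy
  of $F_k$ together with the edges attaching it to the $j$th tuple. For each $k$
  there are at most $n^{kt} \le n^n$ choices for the tuples, so w.h.p.\ the
  conclusion of Lemma~\ref{lem:model} holds for all $k$ and all these families
  $\cH$ at once. We assume that it does.

  Suppose that the $t$ tuples are all bad for some $G$, as witnessed by sets
  $A^j_i$, and write $V = V(G)$. Define $I \subseteq X_L$ as follows. For $i \in
  [k]$, the digraph $I_i$ consists of the arcs from $u^j_i$ to $A^j_i$ for all
  $j \in [t]$. For $a \in E(F_k)$, the digraph $I_a$ consists of the edges of
  $G$, taken in both directions. As the tuples are disjoint, the
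  out-neighbourhood of $u^j_i$ in $I_i$ is exactly $A^j_i$, so $I$ is
  $\cH$-free. Also $\pi(I) \subseteq E(\Gamma)$. Hence there is a set $C$
  satisfying \ref{M1} and~\ref{M2}.

  Let $\gamma = d/100$, so that $\gamma^3 = 10\eps$, and let $Y^j_i$ be the set
  of $C_i$-out-neighbours of $u^j_i$ in $V$. We claim the following.
  \begin{enumerate}[label=(D\arabic*), leftmargin=3.5em]
    \item\label{D1} The set $J$ of those $j \in [t]$ with $|Y^j_i| \ge \gamma m$
      for all $i \in [k]$ has size at least $t/2$.
    \item\label{D2} If $a \in E(F_k)$ and $Y \subseteq V$ has size at least
      $\eps m$, then all but at most $\eps m$ vertices of $V$ have at least
      $\gamma|Y|$ $C_a$-out-neighbours in $Y$.
  \end{enumerate}
  For~\ref{D1}, fix $i$ and let $U$ be the set of those $u^j_i$ with $|Y^j_i| <
  \gamma m$. By~\ref{M1},
  \[
    |U|dpm/8 \le e_{I_i}(U,V) \le 4\gamma pm|U| + pn^2/\lambda,
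  \]
  so $|U| \le n^2/(\gamma\lambda m) \le t/(2k)$. Now sum over $i$. For~\ref{D2},
  suppose that the set $U$ of exceptions has size at least $\eps m$. As $G$ is
  $d$-dense, \ref{M1} gives
  \[
    dp|U||Y| \le e_{I_a}(U,Y) \le 4\gamma p|U||Y| + pn^2/\lambda.
  \]
  This implies $\gamma(\alpha\eps)^2 \le 1/\lambda$, contrary to the choice of
  $\lambda$.

  \medskip\noindent\emph{A random copy in the model.}
  We run the classical greedy embedding (see~\cite{CRST, GRR}) with random
  choices. Pick $j \in J$ uniformly and set $Y_i = Y^j_i$ for all $i$. For $h =
  1,\dots,k$ in turn, pick $x_h$ uniformly from those vertices of $Y_h \setminus
  \{x_1,\dots,x_{h-1}\}$ which, for each neighbour $i>h$ of $h$ in $F_k$, have
  at least $\gamma|Y_i|$ $C_{hi}$-out-neighbours in $Y_i$. Then shrink each such
  $Y_i$ to the set of these out-neighbours of $x_h$.

  Each $Y_i$ shrinks at most twice, so its size stays at least $\gamma^3 m =
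  10\eps m$. By~\ref{D2}, there are therefore always at least $10\eps m - 2\eps
  m - k \ge \eps m$ choices for $x_h$. The outcome $Q = Q(j;x_1,\dots,x_k)$ is a
  random member of $\cH$ that always lies in $C$.

  \medskip\noindent\emph{The overlap of two copies.}
  Let $Q' = Q(j';x'_1,\dots,x'_k)$ be an independent copy of $Q$ and let $T =
  \{i : x_i = x'_i\}$. By~\ref{D1} and the bound on the number of choices,
  \[
    \Pr[j = j'] \le \frac2t \le \frac{\lambda}{n}
    \qquad\text{and}\qquad
    \Pr\big[|T| = \ell \bigm| j, j'\big] \le \binom k\ell (\eps m)^{-\ell}
    \le \Big(\frac{\lambda}{n}\Big)^{\ell}.
  \]
  Let $e(T)$ be the number of edges of $F_k$ inside $T$. Then $|Q \cap Q'|$
  equals $e(T)$ if $j \ne j'$ and $e(T) + |T|$ if $j = j'$. In particular, it is
  at most $2k \le \lambda$. For non-empty $T$ we have $e(T) \le |T|-1$, unless
  $k \ge 3$ and $T = [k]$, in which case $e(T) = k$. Therefore
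  \[
    \frac{\Delta_q(Q)}{\lambda} \le
    \sum_{\ell \ge 2} \frac{(\lambda/n)^\ell}{q^{\ell-1}}
    + \frac{\lambda}{n} \sum_{\ell \ge 1} \frac{(\lambda/n)^\ell}{q^{2\ell-1}}
    + \frac{(\lambda/n)^k}{q^k}
    + \frac{\lambda}{n} \cdot \frac{(\lambda/n)^k}{q^{2k}},
  \]
  where the last two terms are present only for $k \ge 3$.

  Put $\mu = \lambda^2/(qn^2)$ and $\theta = \lambda/(nq^2)$. As $\lambda =
  O(\log^8 n)$, we have $\theta = n^{-1/5+o(1)}$ uniformly in $k$. The first two
  terms are geometric series starting at $\mu$ with ratio at most $\theta$, so
  each is at most $2\mu$. The third is at most $(\lambda/(nq))^3 = \theta\mu \le
  \mu$. The fourth equals $\mu \cdot \theta^k nq/\lambda$. For $k \ge 4$, we
  have $\theta^k nq/\lambda \le n^{-1/5+o(1)} \le 1$, while for $k=3$,
  \[
    \frac{\theta^3 nq}{\lambda} = \frac{\lambda^2}{n^2q^5}
    = \frac{\lambda^{47}}{K^5} \le 1,
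  \]
  since in that case $K \ge \lambda^{10}$. Altogether, $\Delta_q(Q) \le
  6\lambda\mu = 6\lambda^3/(qn^2)$, which contradicts~\ref{M2}.
\end{proof}

\section{Proof of Theorem~\ref{thm:gnp}}\label{sec:proof}

We begin by cutting a cubic graph into pieces that Lemma~\ref{lem:key} can
embed.

\begin{lemma}\label{lem:blocks}
  The vertex set of a cubic graph $H$ on at most $n$ vertices can be partitioned
  into blocks $B_1,\dots,B_b$ such that each block induces a copy of some $F_k$
  with $k \le \log^2 n$ and no vertex has more than one neighbour in the blocks
  preceding its own.
\end{lemma}

\begin{proof}
  By induction on the order of $H$, it is enough to find the last block. A
  vertex of degree at most one will do, and so will two adjacent vertices of
  degree two. If $H$ has neither, then every non-backtracking walk can be
  prolonged by two steps in at least two ways. With $\ell = \lfloor \log_2 n
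  \rfloor + 1$, there are then at least $2^\ell > n$ such walks of length
  $2\ell$ from any given vertex, and two of them end at the same vertex. Their
  union is not a forest, so a shortest cycle in $H$ has length at most $4\ell
  \le \log^2 n$. This cycle is induced and each of its vertices has at most one
  neighbour outside it, so it can serve as the last block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
  Take $r$ and $\alpha$ from Lemma~\ref{lem:colour}, let $c = \alpha/(20r)$, and
  let $K$ be large enough for Lemma~\ref{lem:key} to apply with both $d = 1/2$
  and $d = 1/r$. W.h.p.\ $\Gamma$ satisfies~\eqref{eq:uniform} and the
  conclusion of that lemma for both values. Given a colouring of such a
  $\Gamma$, let $G$ be the monochromatic $d$-dense subgraph on $m \ge \alpha n$
  vertices from Lemma~\ref{lem:colour}, let $\eps = \eps(d)$, and let $Z$ be the
  set from Lemma~\ref{lem:key}. We show that $G$ contains every cubic graph $H$
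  on at most $cn \le dm/20$ vertices.

  Split $V(G) \setminus Z$ as evenly as possible into $V_0$ and $V_1$. While
  some vertex of $V_0 \cup V_1$ has fewer than $dpm/4$ $G$-neighbours in one of
  these two sets, delete it. Suppose that the number of deletions reaches
  $2\lceil \eps m \rceil$. At that moment, both sets still have at least $m/4$
  vertices, and some set $D$ of at least $\eps m$ vertices has been deleted on
  account of the same set $V_i$. But then $e_G(D,V_i) < |D|dpm/4 \le
  dp|D||V_i|$, although $G$ is $d$-dense. So the process stops earlier, leaving
  $|V_0|, |V_1| \ge m/4$ and
  \begin{equation}\label{eq:degree}
    |N_G(u) \cap V_0|,\ |N_G(u) \cap V_1| \ge dpm/4
    \qquad \text{for all } u \in V_0 \cup V_1.
  \end{equation}

  We embed the blocks from Lemma~\ref{lem:blocks} into $V_0 \cup V_1$ in order,
  keeping $V_1$ in reserve. At any stage, let $S$ be the set of occupied
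  vertices and let $U$ be the set of vertices with at least $dpm/8$
  $G$-neighbours in $S$. Both sets only grow. Choose $S' \supseteq S$ of size
  $\lfloor dm/20 \rfloor$. If $U \ne \varnothing$, then $e_\Gamma(U,S') \ge
  |U|dpm/8 > \frac54 p|U||S'|$, so~\eqref{eq:uniform} forces $|U||S'| <
  n^{3/2}$. Thus $|U| = O(\sqrt n)$ at all times.

  For each vertex $v$ of the next block, let $u_v$ be the image of its neighbour
  in an earlier block. If there is no such neighbour, let $u_v$ be any vertex of
  $V_0 \setminus U$. Put
  \[
    A_v = \begin{cases}
      (N_G(u_v) \cap V_0) \setminus S & \text{if } u_v \notin U, \\
      (N_G(u_v) \cap V_1) \setminus S & \text{if } u_v \in U.
    \end{cases}
  \]
  In the first case, $|A_v| \ge dpm/8$ by~\eqref{eq:degree} and the definition
  of $U$. The same bound holds in the second case: each vertex of $H$ placed in
  $V_1$ so far has a neighbour whose image is in $U$, so $|S \cap V_1| \le 3|U|
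  = O(\sqrt n) = o(pm)$. As no $u_v$ lies in $Z$, Lemma~\ref{lem:key} embeds the
  block with each $v$ mapped into $A_v$. This extends the current embedding, and
  after the last block we have a copy of $H$ in $G$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The graph $G$ was chosen without reference to $H$. The proof therefore also
gives the universality statement noted in~\cite{CNT}, for two colours: w.h.p.,
in every red/blue colouring of $\Gnp$, a single colour class contains all cubic
graphs on at most $cn$ vertices.

Lemma~\ref{lem:containers} is far weaker than the lemma of Campos and
Cheng~\cite{CC} when the members of $\cH$ are large. In our application it costs
a factor polynomial in their size, so it could not be applied to $H$ itself. The
decomposition makes this cost harmless. It is a constant for triangles, which
are the only blocks that need $p$ to be of order $n^{-2/5}$, and it is
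polylogarithmic for longer cycles, where there is a power of $n$ to spare.

Finally, the degree bound enters through the fact that each candidate set $A_v$
lies in the neighbourhood of a single vertex. This is why all obstructions can
be removed in advance, by deleting the set $Z$. For larger degrees, candidate
sets lie in common neighbourhoods, and our argument does not recover the general
theorem of~\cite{CDMM}.

\end{document}
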